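\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Entire spacelike translating solitons]
{A short construction of entire spacelike translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ding's theorem on the existence of entire convex
spacelike translating solitons in Minkowski space with prescribed blow down.
The proof solves an approximate equation directly on $\R^n$, using the maximum
principle and linear Schauder theory. It also applies to continuous data at
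infinity and to the equation with a forcing term.
\end{abstract}

\maketitle

\section{Introduction}

Write $\R^{n+1}_1$ for $\R^{n+1}$ equipped with the metric
$dx_1^2+\cdots+dx_n^2-dx_{n+1}^2$. We assume $n\ge2$ throughout. A $C^1$
function $u$ on $\R^n$, or its graph in $\R^{n+1}_1$, is \emph{strictly
spacelike} if $|Du|<1$ at every point. The graphs of $u+t$ move by mean
curvature exactly when
\begin{equation}\label{ts}
\Div\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=\frac1{\sqrt{1-|Du|^2}}
\qquad\text{in }\R^n,
\end{equation}
and then $u$ is called a \emph{translating soliton}. The radial soliton was
found by Ecker \cite{E} and studied further by Jian \cite{J}.

Let $Q$ denote the set of convex functions $V$ on $\R^n$ which are positively
homogeneous of degree one and satisfy $|DV|=1$ at all points of
differentiability. A function $u$ \emph{blows down} to $V$ if
$u(rx)/r\to V(x)$ as $r\to\infty$ for every $x$. Treibergs \cite{T} realized
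each nonlinear element of $Q$ as the blow down of a hypersurface of constant
mean curvature; see \cite{CT,BSS} for refinements. Ding proved the corresponding
result for solitons.

\begin{theorem}[{\cite[Theorem 1.1]{D}}]\label{main}
Let $n\ge2$ and let $V\in Q$ be nonlinear. Then \eqref{ts} has an entire smooth
convex strictly spacelike solution which blows down to $V$.
\end{theorem}

A question of Aarons \cite{A}, as stated in \cite{D}, asks for the same
conclusion for
\begin{equation}\label{forced}
\Div\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=\frac a{\sqrt{1-|Du|^2}}+c
\qquad\text{in }\R^n
\end{equation}
with $a>0$. Ding settled the case $c>0$. Later Spruck and Xiao \cite{SX}
studied the downward solitons, for which $a<0$, and \cite{B,RWX} treat downward
solitons of other curvature flows.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{D}. It solves Dirichlet problems on an exhaustion of $\R^n$ by convex
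domains with controlled boundary curvature, and obtains convexity from an
analysis at the boundary and a Simons identity. To show that the limit is
strictly spacelike, it develops a variational theory of weak solutions and
extends the light ray theorem of Bartnik and Simon \cite{BS}. It also uses
estimates for the radial soliton.

In this paper we prove Theorem \ref{main} without any of these tools. With
summation over repeated indices, \eqref{ts} can be written as
\begin{equation}\label{poly}
(1-|Du|^2)\Delta u+u_iu_ju_{ij}=1-|Du|^2,\qquad |Du|<1,
\end{equation}
where $\Delta$ is the Euclidean Laplacian. We approximate it, on the whole of
$\R^n$, by
\begin{equation}\label{approx}
(1+\ep-|Du|^2)\Delta u+u_iu_ju_{ij}=1-|Du|^2+\ep(u-V).
\end{equation}
Because of the last term, $u$ inherits convexity and the bound $|Du|\le1$ from
$V$. Explicit barriers give $V\le u\le V+n$, and then a bound for $D^2u$ can be
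read off from the equation. This suffices to solve \eqref{approx} (\S2, \S3).
Gronwall's inequality along one curve of steepest descent keeps $|Du|$ locally
away from $1$, so we may let $\ep\to0$ (\S4). The same argument allows
continuous data at infinity (Theorem \ref{data}), and shows that the conclusion
of Theorem \ref{main} holds for \eqref{forced} exactly when $c>-a$ (\S5).

Several of the ingredients are borrowed. Adding a small term of order zero is
the vanishing discount method \cite{LPV}, which Altschuler and Wu \cite{AW} used
for Euclidean solitons on bounded domains. The convexity argument is Korevaar's
concavity maximum principle \cite{Ko}; for unbounded domains see \cite{GGIS}.
Null planes and hyperboloids are familiar barriers for constant mean curvature
\cite{T,CT}, and the envelope of our hyperboloids is a level set of
cosmological time, as in \cite{BSS}. Ding bounds $u-V$ in a similar way, with
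the radial soliton in place of the hyperboloid. The observations that convexity
bounds the Hessian, and that nonlinearity of $V$ excludes light lines, are also
in \cite{D}. Our contribution is the choice of \eqref{approx}, together with
Lemma \ref{grad}, an elementary quantitative substitute for the light ray
theorem.

\section{The approximate equation and a comparison principle}

Fix $\ep\in(0,1]$. For $p\in\R^n$ and $u\in C^2(\R^n)$ put
\begin{gather*}
a^{ij}(p)=(1+\ep-|p|^2)\delta_{ij}+p_ip_j,\qquad b(p)=1-|p|^2,\\
\F u=a^{ij}(Du)u_{ij}-b(Du),\qquad Tu=u-\ep^{-1}\F u .
\end{gather*}
Then \eqref{approx} reads $Tu=V$. The operator $T$ commutes with translations of
$\R^n$ and with the addition of constants. We call $u\in C^2(\R^n)$
\emph{admissible} if $D^2u$ is bounded and $|Du|^2\le1+\ep$. For such $u$ the
matrix $(a^{ij}(Du))$ is bounded and nonnegative.

We need the Euclidean case of Omori's maximum principle \cite{O}.

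\begin{lemma}\label{omori}
If $z\in C^2(\R^N)$ is bounded above, there are points $x_k$ such that
\[
z(x_k)\to\sup z,\qquad Dz(x_k)\to0,\qquad D^2z(x_k)\le\tfrac2kI.
\]
\end{lemma}

\begin{proof}
Let $x_k$ maximize $z(x)-|x|^2/k$. Then $Dz(x_k)=2x_k/k$ and
$D^2z(x_k)\le\frac2kI$. Since $z(x_k)\ge z(x)-|x|^2/k$ for every $x$, we have
$z(x_k)\to\sup z$. Since $|x_k|^2/k\le\sup z-z(0)$, we have $x_k/k\to0$.
\end{proof}

\begin{lemma}\label{comp}
If $u$ and $w$ are admissible and $u-w$ is bounded above, then
\[
\sup(u-w)\le\sup(Tu-Tw).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{omori} to $z=u-w$. At the points $x_k$ we have $Du-Dw\to0$.
As $D^2w$ is bounded and $a^{ij},b$ are uniformly continuous on
$\{|p|^2\le1+\ep\}$, at these points
\[
\F u-\F w=a^{ij}(Du)z_{ij}+o(1)\le o(1).
\]
Hence $(Tu-Tw)(x_k)\ge z(x_k)-o(1)$, and the right side tends to $\sup z$.
\end{proof}

\section{Convexity, barrier functions and existence}

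In this section $f$ is a convex $1$-Lipschitz function on $\R^n$.

\begin{lemma}\label{convex}
Suppose that $u$ is admissible, $u-f$ is bounded and $Tu=f$. Then $|Du|\le1$
and $u$ is convex.
\end{lemma}

\begin{proof}
For $\xi\in\R^n$, Lemma \ref{comp} applied to $u(\cdot+\xi)$ and $u$ gives
\[
u(x+\xi)-u(x)\le\sup\big(f(\cdot+\xi)-f\big)\le|\xi|.
\]
So $|Du|\le1$. Next consider, on $\R^{2n}$, the function
\[
z(x,\xi)=2u(x)-u(x+\xi)-u(x-\xi).
\]
It is bounded above by $4\sup|u-f|$, because $f$ is convex. Along the sequence
$(x_k,\xi_k)$ of Lemma \ref{omori},
\[
Du(x)-Du(x\pm\xi)=\tfrac12(D_xz\pm D_\xi z)\to0 .
\]
Using first $\F u=\ep(u-f)$ and the convexity of $f$, and then the boundedness
of $D^2u$, we get along this sequence
\[
\ep z\le2\F u(x)-\F u(x+\xi)-\F u(x-\xi)
=a^{ij}(Du(x))\,z_{x_ix_j}+o(1)\le o(1).
\]
Thus $\sup z\le0$, which means that $u$ is convex.
\end{proof}

\begin{lemma}\label{barrier}
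Under the hypotheses of Lemma \ref{convex}, we have $u\ge\ell$ for every affine
function $\ell\le f$ with $|D\ell|=1$. Moreover,
\begin{gather}
u(x)\le f(y)+\sqrt{n^2+|x-y|^2}\qquad\text{for all }x,y\in\R^n,\label{upper}\\
0\le D^2u\le nI,\qquad u_iu_ju_{ij}\le1+n\ep-|Du|^2.\label{hess}
\end{gather}
\end{lemma}

\begin{proof}
We have $T\ell=\ell\le f=Tu$, and $\ell-u\le f-u$ is bounded above. So
$\ell\le u$ by Lemma \ref{comp}.

Fix $y$, and let $r=|x-y|$ and $h=\sqrt{n^2+r^2}$. Then
$h_{ij}=(\delta_{ij}-h_ih_j)/h$, the function $h$ is admissible, and
\begin{equation}\label{hyp}
\F h=\ep\Delta h+(1-|Dh|^2)\Big(\frac nh-1\Big)\le\frac{\ep n}h .
\end{equation}
Since $n\ge2$, we have $h-n/h>0$ and $(h-n/h)^2\ge r^2+n^2-2n\ge r^2$. Therefore
\[
T\big(f(y)+h\big)\ge f(y)+h-n/h\ge f(y)+r\ge f=Tu.
\]
As $u-f(y)-h\le u-f$ is bounded above, Lemma \ref{comp} gives \eqref{upper}.

Taking $y=x$ gives $u-f\le n$, so the equation $Tu=f$ implies
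\begin{equation}\label{sum}
(1+\ep-|Du|^2)\Delta u+u_iu_ju_{ij}\le1+n\ep-|Du|^2 .
\end{equation}
By Lemma \ref{convex}, both terms on the left are nonnegative and the right side
is at most $n(1+\ep-|Du|^2)$. Hence $\Delta u\le n$, and \eqref{hess} follows.
\end{proof}

Let $X=C^{2,1/2}(\R^n)$ and $Y=C^{0,1/2}(\R^n)$ be the Banach spaces of bounded
functions with finite global H\"older norms. We use the following textbook fact
about linear equations (see \cite[Chapter 4]{Kr}, or the Appendix).
\begin{itemize}
\item[(S)] \emph{Let $L=A^{ij}\partial_{ij}+B^i\partial_i-\ep$, where
$(A^{ij})\ge\ep I$ is symmetric and $A^{ij},B^i$ have norm at most $M$ in $Y$.
Then $L:X\to Y$ is bijective, and $\|w\|_X\le C(n,\ep,M)\|Lw\|_Y$.}
\end{itemize}

\begin{theorem}\label{exist}
There is an admissible function $u$ such that $u-f$ is bounded and $Tu=f$.
\end{theorem}

\begin{proof}
Let $W$ be the convolution of $f$ with a fixed smooth compactly supported
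function of integral one. Since $f$ is Lipschitz, $W-f$, $W_i$ and $W_{ij}$
belong to $Y$. As $Y$ is a Banach algebra and $a^{ij},b$ are polynomials,
\[
\Phi(t,w)=\F(tW+w)-\ep w-\ep t(W-f)
\]
defines a $C^1$ map $\R\times X\to Y$. Write $u=tW+w$. Then $u-tf$ and $D^2u$ are
bounded, and $\Phi(t,w)=0$ means $Tu=tf$. Let $J$ be the set of $t\in[0,1]$ for
which this equation has a solution $w\in X$ with $|Du|\le1$. The constant
$w=-1/\ep$ shows that $0\in J$. Note that $tf$ is convex and $1$-Lipschitz for
$t\in[0,1]$.

\emph{$J$ is open in $[0,1]$.} At a solution with $|Du|\le1$,
\[
D_w\Phi=a^{ij}(Du)\partial_{ij}
+\big(a^{ij}_{p_k}(Du)u_{ij}-b_{p_k}(Du)\big)\partial_k-\ep
\]
is invertible by (S). The implicit function theorem gives solutions for nearby
$t$, which depend continuously on $t$ in $X$. They satisfy $|Du|^2\le1+\ep$ when
$t$ is close enough, and hence $|Du|\le1$ by Lemma \ref{convex}.

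\emph{$J$ is closed.} For $t\in J$,
\[
a^{ij}(Du)w_{ij}-\ep w=b(Du)+\ep t(W-f)-t\,a^{ij}(Du)W_{ij}.
\]
By $|Du|\le1$ and \eqref{hess}, the coefficients and the right side are bounded
in $Y$ independently of $t$. By (S), $w$ is bounded in $X$ independently of $t$.
So if $t_k\in J$ and $t_k\to t$, a subsequence of the corresponding $w_k$
converges in $C^2_{\rm loc}$ to an element of $X$, and this limit shows that
$t\in J$.

Therefore $1\in J$.
\end{proof}

\section{Entire translating solitons}

Homogeneity plays no role in the construction. In this section we assume only
that
\begin{equation}\label{V}
V:\R^n\to\R\text{ is convex and not affine, and $|DV|=1$ wherever $DV$ exists.}
\end{equation}
A convex function is locally Lipschitz and differentiable almost everywhere, so
$V$ is $1$-Lipschitz. Let $u_\ep$ be the solution of \eqref{approx} given by
Theorem \ref{exist} with $f=V$. By Lemma \ref{barrier}, $u_\ep$ lies above the
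tangent plane of $V$ at each point of differentiability. These points are dense,
so together with \eqref{upper} we get
\begin{equation}\label{height}
V\le u_\ep\le V+n.
\end{equation}
Since $V$ is not affine, two of these tangent planes have different unit
gradients. Their average is an affine function $\ell\le V$ with
$|D\ell|=1-\delta$ for some $\delta>0$.

\begin{lemma}\label{grad}
Put $S(x)=\big(V(x)-\ell(x)+n+1\big)/\delta$. Then for all $x\in\R^n$,
\[
1-|Du_\ep(x)|^2\ge2e^{-2S(x)}-n\ep .
\]
\end{lemma}

\begin{proof}
Write $u=u_\ep$ and $S=S(x)$. As $Du$ is bounded and Lipschitz, there is a curve
$\gamma:[0,\infty)\to\R^n$ with $\gamma'=-Du(\gamma)$ and $\gamma(0)=x$. Let
\[
g(s)=1+n\ep-|Du(\gamma(s))|^2>0 .
\]
By \eqref{hess}, $g'=2u_iu_ju_{ij}\le2g$, so $g(s)\le g(0)e^{2s}$. Hence
\[
\frac d{ds}(u-\ell)(\gamma(s))=-|Du|^2+\lan D\ell,Du\ran
\le(g(s)-1)+(1-\delta)\le g(0)e^{2s}-\delta .
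\]
Integrating over $[0,S]$ and using $\ell\le u\le V+n$, we obtain
\[
0\le(u-\ell)(\gamma(S))\le V(x)+n-\ell(x)+\tfrac12g(0)e^{2S}-\delta S
=\tfrac12g(0)e^{2S}-1 .
\]
Thus $g(0)\ge2e^{-2S}$, as claimed.
\end{proof}

\begin{theorem}\label{general}
If $V$ satisfies \eqref{V}, then \eqref{ts} has an entire smooth convex strictly
spacelike solution $u$ with
\begin{equation}\label{sandwich}
V(x)\le u(x)\le V(y)+\sqrt{n^2+|x-y|^2}\qquad\text{for all }x,y\in\R^n.
\end{equation}
In particular $V\le u\le V+n$.
\end{theorem}

\begin{proof}
Regard \eqref{approx} as the linear equation
\[
a^{ij}(Du_\ep)\,\partial_{ij}u_\ep=b(Du_\ep)+\ep(u_\ep-V).
\]
By $|Du_\ep|\le1$, \eqref{hess} and \eqref{height}, its coefficients and right
side are bounded and Lipschitz, uniformly in $\ep$. Given a ball, Lemma
\ref{grad} provides $\theta>0$ such that $1-|Du_\ep|^2\ge\theta$ on the ball for
all small $\ep$. There $(a^{ij}(Du_\ep))\ge\theta I$, and $u_\ep$ is uniformly
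bounded by \eqref{height}. The interior Schauder estimate
\cite[Corollary 6.3]{GT} therefore bounds $u_\ep$ in $C^{2,1/2}$ on the
concentric ball of half the radius, uniformly for small $\ep$.

Thus $u_\ep\to u$ in $C^2_{\rm loc}(\R^n)$ along some sequence $\ep\to0$. The
limit is convex, has $1-|Du|^2\ge2e^{-2S}>0$, and solves \eqref{poly}. It
satisfies \eqref{sandwich} by \eqref{upper} and \eqref{height}. Repeated use of
linear interior regularity \cite[Theorem 6.17]{GT} shows that $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A nonlinear $V\in Q$ satisfies \eqref{V}. For the solution $u$ of Theorem
\ref{general}, homogeneity gives $V(x)\le u(rx)/r\le V(x)+n/r$ for all $r>0$.
\end{proof}

The remaining results are by-products. The first was proved in
\cite[Theorem 5.3]{D} for data of class $C^2$.

\begin{theorem}\label{data}
For every continuous function $\varphi$ on $\Sph^{n-1}$, equation \eqref{ts} has
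exactly one entire smooth strictly spacelike solution $u$ with
$u(x)-|x|-\varphi(x/|x|)\to0$ as $|x|\to\infty$. This solution is convex.
\end{theorem}

\begin{proof}
The function $V(x)=\max_{|\lambda|=1}\big(\lan\lambda,x\ran+\varphi(\lambda)\big)$
satisfies \eqref{V}. For $|\xi|=1$ and $s>0$,
\[
V(s\xi)-s=\max_{|\lambda|=1}\Big(\varphi(\lambda)-\frac s2|\lambda-\xi|^2\Big).
\]
This is at least $\varphi(\xi)$, and tends to $\varphi(\xi)$ as $s\to\infty$. Let
$u$ be given by Theorem \ref{general}, and let $r_k\to\infty$ and $\xi_k\to\xi$
in $\Sph^{n-1}$. By \eqref{sandwich} with $y=s\xi$,
\[
u(r_k\xi_k)-r_k\ge\varphi(\xi_k),\qquad
\limsup_{k\to\infty}\big(u(r_k\xi_k)-r_k\big)\le V(s\xi)-s.
\]
Letting $s\to\infty$ shows that $u(r_k\xi_k)-r_k-\varphi(\xi_k)\to0$. Since the
sphere is compact, $u$ has the required behavior at infinity. The difference of
two such solutions tends to zero at infinity and satisfies a linear elliptic
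equation with continuous coefficients and no term of order zero. It vanishes by
the maximum principle on large balls.
\end{proof}

\section{An application to the question of Aarons}

Only the function $b$ has to be changed in order to treat \eqref{forced}. The
case $c>0$ of the next theorem is \cite[Theorem 6.6]{D}.

\begin{theorem}
Let $a>0$. If $c>-a$, every nonlinear $V\in Q$ is the blow down of an entire
smooth convex strictly spacelike solution of \eqref{forced}. If $c\le-a$, no
entire smooth strictly spacelike solution blows down to $|x|$.
\end{theorem}

\begin{proof}
The substitution $u(x)\mapsto a\,u(x/a)$ preserves the blow down and replaces
$(a,c)$ by $(1,c/a)$. So let $a=1$. With $v=\sqrt{1-|Du|^2}$ the equation is
\begin{equation}\label{polyc}
v^2\Delta u+u_iu_ju_{ij}=v^2(1+cv).
\end{equation}

Suppose $c>-1$. Put $\kappa=\min\{1,1+c\}$, $K=\max\{1,1+c\}$ and $R=n/\kappa$,
and redefine
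\[
b(p)=(1-|p|^2)\,m(p),\qquad m(p)=1+c\sqrt{1-\frac{|p|^2}{1+2\ep}} .
\]
On a neighborhood of $\{|p|^2\le1+\ep\}$ the function $m$ is smooth and
$\kappa\le m\le K$. Lemmas \ref{comp} and \ref{convex} used only the uniform
continuity of $b$, and the lower barrier used only that $b(p)=0$ for $|p|=1$.
So these results still hold. As upper barrier take $h=\sqrt{R^2+r^2}$. The factor
$n/h-1$ in \eqref{hyp} becomes $n/h-m(Dh)\le0$, and $R^2\ge2n$, so we get
$u\le f+R$. The right side of \eqref{sum} is replaced by $K(1+R\ep-|Du|^2)$,
whence
\[
0\le D^2u\le KR\,I,\qquad u_iu_ju_{ij}\le K(1+R\ep-|Du|^2).
\]
Composition with a smooth function is a $C^1$ operation on $Y$, so $\Phi$ is
$C^1$ on the open set where $\sup|Du|^2<1+\ep$. The proof of Theorem \ref{exist}
then applies, starting from $w=-(1+c)/\ep$, and $V\le u_\ep\le V+R$. In Lemma
\ref{grad} take $g=1+R\ep-|Du|^2$ and $S=(V-\ell+R+1)/\delta$. Now $g'\le2Kg$,
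and we find
\[
1-|Du_\ep|^2\ge2Ke^{-2KS}-R\ep .
\]
Finally, $b$ is Lipschitz on $\{|p|^2\le1-\theta\}$ uniformly in $\ep$. The limit
taken in Theorem \ref{general} therefore gives a smooth convex strictly spacelike
solution of \eqref{polyc} with $V\le u\le V+R$.

Suppose now that $c\le-1$ and that a solution $u$ blows down to $|x|$. The
functions $u(r\,\cdot)/r$ are $1$-Lipschitz, so they converge to $1$ uniformly on
$\Sph^{n-1}$. Hence $u\to+\infty$ at infinity, and $u$ attains its minimum. By
\eqref{polyc},
\[
\big(\delta_{ij}+v^{-2}u_iu_j\big)u_{ij}=1+cv\le1-v^2=\lan Du,Du\ran .
\]
Regarding the right side as a linear term of first order, we conclude from the
strong maximum principle that $u$ is constant. This is a contradiction.
\end{proof}

\section{Appendix. Linear equations on the whole space}

For completeness we recall how (S) follows from Schauder theory on balls. Given
$\psi\in Y$, solve $Lw_k=\psi$ in the ball $B_k(0)$ with zero boundary values
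\cite[Theorem 6.14]{GT}. The maximum principle gives
$|w_k|\le\ep^{-1}\sup|\psi|$. The interior estimate \cite[Corollary 6.3]{GT} then
gives
\[
\|w_k\|_{C^{2,1/2}(B_1(x))}\le C(n,\ep,M)\|\psi\|_Y
\qquad\text{whenever }B_2(x)\subset B_k(0).
\]
So a subsequence converges in $C^2_{\rm loc}$ to a solution $w\in X$ with the
bound stated in (S). If $w\in X$ and $Lw=0$, Lemma \ref{omori} applied to $\pm w$
gives $\ep\sup(\pm w)\le0$. Hence $L$ is also injective.

\end{document}
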